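# Exact exchange coupling and ground-state spin of weakly coupled few-electron quantum dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact large-distance asymptotics of the spin splitting of two laterally coupled parabolic quantum dots with $n$ electrons each. The Coulomb interaction is treated without approximation. When the equal charge distribution is stable and the single-dot ground level is one spin multiplet, the lowest levels follow a Heisenberg law. Its leading coefficient is a square, fixed by the tail of the single-dot spin density, and the coupling is logarithmically enhanced. For 8 electrons and sufficiently weak interaction we prove that the ground state is a singlet at large distance, and that the $S=2$ ground state predicted by spin-density functional theory occurs at no distance.

## I. Introduction

A quantum dot with a partly filled shell carries a spin, as an open-shell atom does. Two such dots side by side form a quantum dot molecule (QDM). At large interdot distance $d$ the relative orientation of the two spins is decided by an exponentially small exchange energy, whose sign approximate methods can miss.

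Wensauer *et al.* [1] applied spin-density functional theory (SDFT) to lateral QDMs with 2, 4, and 8 electrons. For weak coupling they obtained $S_z=1$, $0$, and $2$. They identified the first result as an artifact but considered the last one reliable, in agreement with Nagaraja *et al.* [2]. Other calculations point to antiparallel dot spins. These include the spin-density study of Kolehmainen *et al.* [3] and the configuration-interaction results of Abolfath and Hawrylak [4]. Closest to our work, Nikkarila *et al.* [5] found antiferromagnetic Heisenberg spectra by diagonalizing a Hubbard model of the open shell. On the other hand, multielectron dots can show ferromagnetic exchange [6], and the usual approximations can fail even for two electrons [7]. For atoms, asymptotically exact exchange energies go back to Herring, Gor'kov and Pitaevskii, and Smirnov and Chibisov [8]. We know of no corresponding law for multielectron parabolic dots, and of no proof that fixes the spin of the 8-electron QDM in the continuum.

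In this paper we supply both, for the Hamiltonian of Ref. [1]. With $L=d/2$ in oscillator units, two dots of spin $s$ are coupled by $J\,\mathbf S_l\cdot\mathbf S_r$, where

$$
J=\Big[\,2(b/s)^2+o(1)\Big]\,L^{4\mu-2}\,e^{-2L^2}\ln L\qquad(L\to\infty). \tag{1}
$$

Here $\mu$ is the chemical potential of one interacting dot and $b$ is the tail amplitude of its spin density.

Section II defines the model and the assumptions. In Sec. III we construct localized states and estimate their tails, and in Sec. IV we prove Eq. (1). Section V treats 2, 4, and 8 electrons.

## II. The model and its single-dot system

We measure energies in $\hbar\omega_0$ and lengths in $l_h=\sqrt{\hbar/m^*\omega_0}$. With $\lambda=l_h/a_0^*$, where $a_0^*$ is the effective Bohr radius, the Hamiltonian is

$$
H=\sum_{i=1}^{2n}\Big[-\tfrac12\Delta_i+\tfrac12\eta(x_i)^2+\tfrac12y_i^2\Big]+\sum_{i<j}\frac{\lambda}{|\mathbf r_i-\mathbf r_j|},\qquad \eta(x)=\big||x|-L\big|. \tag{2}
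$$

Let $H_k$ describe $k$ interacting electrons in one dot with potential $r^2/2$. Its ground-state energy is $E_k$, with $E_0=0$. We put $\mu=E_n-E_{n-1}$ and $\varepsilon=\mu-\frac12$, and assume:

- **(A)** $E_k+E_{2n-k}>2E_n$ for $0\le k<n$.
- **(B)** The ground level of $H_n$ is a single spin multiplet, of spin $s$.

Let $m(x)=\int(n_\uparrow-n_\downarrow)\,dy$ in the ground state with $S_z=s$, and define

$$
b=\lim_{X\to\infty}\frac1{\ln X}\int_1^X x^{1-2\mu}e^{x^2}m(x)\,dx . \tag{3}
$$

Thus $m(x)\simeq b\,x^{2\mu-2}e^{-x^2}$ in logarithmic mean. Lemma 3 shows that the limit exists.

We use two standard tools. The first follows from $\operatorname{div}(\mathbf r/r)=1/r$:

$$
\int\frac{|u|^2}{|\mathbf r-\mathbf r_0|}\,d^2r\le2\|u\|\,\|\nabla u\| . \tag{4}
$$

The second is Agmon's identity [9] for a Schrödinger operator $\mathcal H$ and a real bounded Lipschitz function $\varphi$:

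$$
\operatorname{Re}\langle e^{2\varphi}u,(\mathcal H-E)u\rangle=\langle e^\varphi u,(\mathcal H-E-\tfrac12|\nabla\varphi|^2)e^\varphi u\rangle . \tag{5}
$$

## III. Localized states and weighted estimates

### A. The reference problem

Following Herring [8], we divide the electrons into a left and a right group of $n$, each antisymmetrized separately. Electron 1 belongs to the left group and electron 2 to the right. The other electrons form the two cores. We put $z_i=x_i$ on the left and $z_i=-x_i$ on the right, so that $\xi=z+L$ is measured from an electron's own well. We write $\partial_i=\partial/\partial z_i$.

As in the multiple-well method of Ref. [10], we exclude the opposite well by a hard wall, placed at $z=L-K$. Let $\tilde H_k$ be the Hamiltonian of a group of $k$ electrons with this wall, and $\tilde E_k$ its lowest eigenvalue. The reference Hamiltonian is

$$
\tilde H=\tilde H_n^{\,l}+\tilde H_n^{\,r}+W ,
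$$

where $W\ge0$ is the repulsion between the groups.

Throughout, $K$ is large and $L\ge L_0(K)$. The constants $C$ and $\gamma>0$ are independent of $K$ and $L$, while $C_K$ may depend on $K$.

Fix a large $\zeta<K$, independent of $K$, and let $f_0(\xi)=\frac12\xi^2-\varepsilon\ln\xi$. Define $f(z)=f_0(\max(\xi,\zeta))$ for $z\le0$, and extend it by

$$
f(z)+f(-z)=F,\qquad F=2f_0(L),\qquad e^{-2F}=L^{4\mu-2}e^{-2L^2}. \tag{6}
$$

In the *home region* $z\le-L+\zeta$ the function $f$ is a positive constant. In the *transit region* $T=(-L+\zeta,L-K)$,

$$
f'=p=\eta-\varepsilon/\eta,\qquad \tfrac12\eta^2-\varepsilon-\tfrac12p^2=-\varepsilon^2/2\eta^2 . \tag{7}
$$

**Lemma 1.**

(a) For $k=n-1,n$, the lowest eigenvalues of $\tilde H_k$ form a cluster within $C/L$ of $E_k$, with a gap $\gamma$ above it. In the coordinate $\xi$, the cluster projection converges to the ground projection of $H_k$.

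(b) $H$ has at most $(2s+1)^2$ eigenvalues below $2E_n+\gamma$.

(c) Normalized eigenfunctions $u$ of $\tilde H_{n-1}$, $\tilde H_n$, or $\tilde H$ with energy below $2E_n+1$ obey $\|e^\varphi u\|+\|e^\varphi\nabla u\|\le C$, where $\varphi=0.9\sum_if(z_i)$.

*Proof.* Localize each electron with a smooth partition $j_1^2+j_2^2=1$ that switches on $|x|\le1$. The potential there is of order $L^2$. Both the localization error and the replacement of the potential by either parabola therefore cost only a factor $1-C/L$. Drop the repulsion between the two sides. Up to this factor, the eigenvalues of $H$ and $\tilde H_k$ are then bounded below by those of

$$
\bigoplus_j(H_j\otimes1+1\otimes H_{2n-j})\quad\text{and}\quad\bigoplus_j(H_{k-j}+jK^2/2),
$$

respectively. With (A) and (B) this gives (b). Ground states of $H_k$, cut off on the scale $L$, solve the equation for $\tilde H_k$ up to $O(1/L)$. Together with the lower bound this gives (a).

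For (c), use Eq. (5). The effective potential exceeds $1+\frac1{20}\sum\eta_i^2$ unless all electrons are within a fixed distance of their own wells. There $\varphi$ is bounded. ∎

By (c) and Eq. (4), a state from either cluster in (a) creates a bounded Coulomb potential that is at most $C/\xi$ for $\xi\ge1$. To see this, split its charge at $\xi/2$.

Let $\Phi_0$ be a normalized ground state of $\tilde H-W$. It follows that $\langle\Phi_0,W\Phi_0\rangle\le C/L$. Hence $\tilde H$ has an isolated cluster of $(2s+1)^2$ states. This cluster is irreducible under separate spin rotations of the two groups, so it has a single energy $\tilde E$. If $\Phi$ is the normalized projection of $\Phi_0$ onto it, the variational principle gives

$$
0\le\tilde E-2\tilde E_n\le C/L,\qquad\|\Phi-\Phi_0\|^2\le C/L . \tag{8}
$$

### B. A sharp weighted inequality

We now need the full weight $e^f$. For a function $U$ define

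$$
[U]_i^2=\sup_{\Delta}\int_{z_i\in\Delta}\eta(z_i)|U|^2 ,
$$

where $\Delta$ runs over unit intervals in $T$. Let $\|U\|_{h,i}$ be the norm with $z_i$ restricted to the home region. Summing over unit intervals gives

$$
\|U\|^2\le\|U\|_{h,i}^2+C\ln L\,[U]_i^2,\qquad\int_{z_i\in T}\eta^{-2}|U|^2\le C\zeta^{-2}[U]_i^2 , \tag{9}
$$

with absolute constants. Singling out electron $i$ of a group, we write

$$
\tilde H_n-\tilde E_n=-\tfrac12\partial_i^2+\tfrac12\eta(z_i)^2-\varepsilon+\Lambda_i+w_i+O(1/L). \tag{10}
$$

Here $w_i\ge0$ is the repulsion between that electron and its core, the last term is a number, and

$$
\Lambda_i=\tfrac12(-\partial_{y_i}^2+y_i^2-1)+\tilde H_{n-1}-\tilde E_{n-1}\ge0 .
$$

**Lemma 2.**

(a) If $\tilde\psi$ is a normalized ground state of $\tilde H_n$ and $U=e^{f(z_1)}\tilde\psi$, then

$$
[U]_1^2+\|\partial_1U\|^2+\langle U,(\Lambda_1+w_1)U\rangle\le C . \tag{11}
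$$

(b) For nonempty $B\subset\{1,2\}$, put $f_B=\sum_{i\in B}f(z_i)$, $U=e^{f_B}(\Phi-\Phi_0)$, and $U_0=e^{f_B}\Phi_0$. Then

$$
\sum_{i\in B}\big([U]_i^2+\|\partial_iU\|^2\big)\le C\sum_{i\in B}\|U\|_{h,i}^2+C\langle U_0,(W+L^{-1})U_0\rangle . \tag{12}
$$

*Proof.* In (a) take $B=\{1\}$. Use Eq. (5) with $\varphi=f_B+\frac12\ln\omega(z_i)$. The function $\omega$ falls linearly from 2 to 1 across a unit interval $\Delta\subset T$ and is constant elsewhere. Insert Eq. (10) for each weighted group, and $\tilde H_n\ge\tilde E_n$ for an unweighted one.

On $\Delta$, the factor $\omega$ adds $p/2\omega-1/8\omega^2\ge\eta/8$ to the effective potential. By Eqs. (7) and (8), the only negative terms are $-\varepsilon$ in the home regions, $-\varepsilon^2/2\eta^2$ in $T$, and $O(1/L)$.

In case (a) the left side of Eq. (5) vanishes. In case (b) we have

$$
(\tilde H-\tilde E)(\Phi-\Phi_0)=(\tilde E-2\tilde E_n-W)\Phi_0 ,
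$$

so that side is at most

$$
\langle U,\omega WU\rangle+\langle U_0,WU_0\rangle+\frac CL\big(\|U\|^2+\|U_0\|^2\big).
$$

The first term cancels against the repulsion on the right side of Eq. (5).

Now take the supremum over $\Delta$ and $i$. For large $\zeta$ and $L$, Eq. (9) absorbs the negative terms outside the home regions, which bounds $[U]_i$. Repeating the argument with $\omega=1$ bounds the remaining terms. ∎

### C. The tail of one dot

Let $Q$ project onto the low cluster of $\Lambda_1$. Then $\Lambda_1\le C/L$ on its range and $\Lambda_1\ge\gamma$ on the complement. Let $G=p^{-1/2}$ on $T$, cut off linearly to zero over the two end intervals of unit length.

**Lemma 3.** There is a vector $a_L\in\operatorname{Ran}Q$, independent of $z_1$, such that

$$
e^{f(z_1)}\tilde\psi=G(z_1)\,a_L+R,\qquad\|a_L\|+\|R\|+\|\nabla R\|\le C . \tag{13}
$$

The map $\tilde\psi\mapsto a_L$ is linear and commutes with spin rotations. The limit (3) exists, and in the state with $S_z=s$,

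$$
b_L:=n\langle a_L,\sigma_1^za_L\rangle\to b\qquad(L\to\infty). \tag{14}
$$

*Proof.* Let $U$ be as in Lemma 2(a). By Eq. (11), $\|(1-Q)U\|\le C$. For a normalized eigenvector $e$ of $\Lambda_1$ in $\operatorname{Ran}Q$, put $v(z)=\langle e,U(z)\rangle$. On $T$ the Schrödinger equation reads

$$
-\tfrac12v''+pv'+\tfrac12p'v=q,\qquad q=\Big[\frac{\varepsilon^2}{2\eta^2}+O(1/L)\Big]v-\langle e,w_1U\rangle .
$$

Since $p$ is continuous at the cusp $z=0$, the function $I=p^{1/2}v-\frac12p^{-1/2}v'$ satisfies

$$
I'=p^{-1/2}q-\tfrac12(p^{-1/2})'v' \tag{15}
$$

throughout $T$. At fixed $z$ we have $\langle e,w_1e\rangle\le C/\xi\le C/\eta$, and hence

$$
|\langle e,w_1U\rangle|\le C\eta^{-1/2}\langle U(z),w_1U(z)\rangle^{1/2}.
$$

Equations (9) and (11) now give $\|\eta I'\|_{L^2(T)}\le C$. It follows that $|I(z)-I(0)|\le C\eta^{-1/2}$. The mean of $I$ over the first unit interval of $T$ is bounded, so $I(0)$ is bounded too.

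Define $a_L$ by $\langle e,a_L\rangle=I(0)$. This definition is linear and respects spin rotations. The difference

$$
v-p^{-1/2}I(0)=p^{-1/2}\big(I-I(0)\big)+v'/2p
$$

is bounded in $L^2(T)$, so $\|R\|\le C$. The derivative $\partial_1R$ is bounded by Eq. (11) and $\|G'\|\le C$. The other derivatives are controlled by $\langle R,(\Lambda_1+C)R\rangle\le C$. This proves Eq. (13).

On bounded ranges of $\xi$, the function $U$ converges to $e^{f_0}\psi$, where $\psi$ is the corresponding ground state of $H_n$. Any limit point $a$ of $a_L$ therefore satisfies

$$
e^{f_0}\psi-p^{-1/2}a\in L^2(\xi>\zeta). \tag{16}
$$

Because $p^{-1/2}$ is not square integrable, this determines $a$, and so $a_L\to a$. Inserting Eq. (16) into Eq. (3) gives $b=n\langle a,\sigma_1^za\rangle$. ∎

### D. The interdot repulsion

Define

$$
\hat\Phi=e^{f(z_1)+f(z_2)}\Phi,\qquad\hat\Phi_0=e^{f(z_1)+f(z_2)}\Phi_0,\qquad\mathcal N(U)^2=\sum_{i=1,2}\big([U]_i^2+\|\partial_iU\|^2\big).
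$$

**Lemma 4.** For $i=1,2$ we have $[e^{f(z_i)}\Phi]_i+\|\partial_i(e^{f(z_i)}\Phi)\|\le C$. Moreover,

$$
\mathcal N(\hat\Phi_0)^2\le C\ln L,\qquad\mathcal N(\hat\Phi-\hat\Phi_0)^2\le\frac CK\ln L . \tag{17}
$$

*Proof.* The state $\Phi_0$ is a sum of at most $(2s+1)^2$ products. The bound on $\mathcal N(\hat\Phi_0)$ thus follows from Eqs. (9) and (11).

Next we estimate the source in Eq. (12). Since $W\ge0$, we may treat each product and each piece of Eq. (13) separately. There are three kinds of charge.

- The core in $Ga_L$ creates a potential of at most $C\ln L/\xi$. The wall keeps the other group at $\xi\ge K$.
- The outer electron in $Ga_L$ has density at most $CG^2e^{-y^2}$. Its potential is at most $C\int G(z')^2\ln(1+|z-z'|^{-1})\,dz'$. This is bounded everywhere and is at most $C\eta^{-1/2}$ between the wells.
- The remainder $R$ has bounded charge and, by Eq. (4), a bounded potential.

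The $R$–$R$, $R$–outer, and outer–outer energies are therefore bounded. The $R$–core energy is at most $C\ln L/K$. The same holds for the outer–core energy, because $\int_Tdz/[\eta(L-z)]\le C/K$. The core–core energy is at most $C\ln^2L/L$.

The source is thus at most $C\ln L/K$ for $B=\{1,2\}$. An unweighted group acts like a core without the factor $\ln L$, so for $B=\{i\}$ the source is at most $C/K$.

We now add the weights one electron at a time, as in decay estimates for atoms [11]. For $D_i=e^{f(z_i)}(\Phi-\Phi_0)$, Eqs. (8) and (12) give

$$
[D_i]_i^2+\|\partial_iD_i\|^2\le C/K .
$$

With Eq. (11) this proves the first assertion. With Eq. (9) it gives $\|D_i\|^2\le C\ln L/K$. These norms bound the home terms in Eq. (12) for $B=\{1,2\}$, which proves Eq. (17). ∎

## IV. Results for the 2n-electron QDM

**Theorem 1.** Assume (A) and (B). For large $L$, the lowest $(2s+1)^2$ states of $H$ form one multiplet of each total spin $S=0,\dots,2s$. A gap bounded away from zero separates them from the rest of the spectrum. For $s>0$ their energies satisfy

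$$
\mathcal E_S-\mathcal E_0=S(S+1)\Big[(b/s)^2+o(1)\Big]L^{4\mu-2}e^{-2L^2}\ln L . \tag{18}
$$

If $s=0$ or $b\ne0$, the ground state is a nondegenerate singlet for all sufficiently large $L$.

*Proof. Step 1: trial states.* Let $\chi(z)$ fall from 1 to 0 across $Z=(L-K^2,L-K)$, as a fixed smooth function of $\ln\eta/\ln K$. Then

$$
|\chi'|\le\frac C{\eta\ln K},\qquad|\chi''|\le\frac C{\eta^2\ln K}.
$$

Put $X=\prod_i\chi(z_i)$ and choose $\Phi$ with total spin $S$. Let $\Psi_S$ be the signed sum of $X\Phi$ over all divisions into two groups, multiplied by $\binom{2n}{n}^{-1/2}$. For $O=1$ or $O=H-\tilde E$,

$$
\langle\Psi_S,O\Psi_S\rangle=\sum_{j=0}^n(-1)^j\binom nj^2\langle P_jX\Phi,OX\Phi\rangle . \tag{19}
$$

Here $P_j$ exchanges $j$ pairs between the groups, including their spins, and $P_1$ exchanges electrons 1 and 2. Furthermore,

$$
(H-\tilde E)X\Phi=-\sum_k\big(\partial_kX\,\partial_k\Phi+\tfrac12\Phi\,\partial_k^2X\big). \tag{20}
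$$

On $Z$ we have $f\ge F-C_K$. Lemmas 4 and 1(c) therefore give

$$
\|(H-\tilde E)\Psi_S\|\le C_Ke^{-F},\qquad\big|\|\Psi_S\|^2-1\big|\le C_Ke^{-1.8F}. \tag{21}
$$

*Step 2: eigenvalues.* Let $\Pi$ be the spectral projection of $H$ below $2E_n+\gamma$. By Eq. (21), both $\|(1-\Pi)\Psi_S\|^2$ and $\langle\Psi_S,(1-\Pi)(H-\tilde E)\Psi_S\rangle$ are at most $C_Ke^{-2F}$.

The vectors $\Pi\Psi_S$, taken for all $S$ and $S_z$, are thus nonzero and orthogonal. By Lemma 1(b) they span $\operatorname{Ran}\Pi$. Each spin occurs once, so they are eigenvectors. If $\rho_S$ denotes the Rayleigh quotient of $\Psi_S$, then

$$
|\mathcal E_S-\rho_S|\le C_Ke^{-2F}. \tag{22}
$$

This error lacks the factor $\ln L$ of the main term.

*Step 3: reduction to one exchange.* Insert Eq. (20) into Eq. (19). The term $j=0$ is at most $C_Ke^{-2F}$ in magnitude, by Lemma 4.

By Lemma 1(c) and Eq. (6), each exchanged electron supplies a factor $e^{-0.9F}$. An unexchanged electron beyond $L-K^2$ supplies $C_Ke^{-1.8F}$. Up to $C_Ke^{-3.6F}$ we may therefore discard the terms $j\ge2$ and the cutoffs on the cores.

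Only the terms $j=1$ with $k=1,2$ remain, and they are mirror images of each other. Using Eq. (6) again, we find

$$
\big|\rho_S-\tilde E-2n^2e^{-2F}\mathcal B(\hat\Phi,\hat\Phi)\big|\le C_Ke^{-2F}, \tag{23}
$$

where

$$
\mathcal B(U',U)=\big\langle P_1U',\ \chi(x_2)\chi(-x_2)\big(-\chi'p+\chi'\partial_1+\tfrac12\chi''\big)U\big\rangle
$$

and $\chi'$, $\chi''$, $p$ are evaluated at $x_1$.

*Step 4: evaluation.* In $\mathcal B$, the function $U$ has $z_1\in Z$ and $U'$ has $z_2\in-Z$. The squared norm over $z_i\in\pm Z$ is at most $C\ln K\,[\,\cdot\,]_i^2$. Hence $|\mathcal B(U',U)|\le C\mathcal N(U')\mathcal N(U)$, and the terms with $\chi'\partial_1$ and $\chi''$ obey this bound with an extra factor $1/K$. By Eq. (17), we may drop those two terms and replace $\hat\Phi$ by $\hat\Phi_0$, with error $O(\ln L/\sqrt K)$.

For product states, the remaining expression is bounded by $C/\ln K$ times four single-dot norms. Two are restricted to $\pm Z$ and are $O(\sqrt{\ln K})$. The other two are $O(\sqrt{\ln L})$. Replacing any factor by the remainder $R$ of Eq. (13) makes its norm $O(1)$. We may thus replace all four factors by $Ga_L$, with error $O(\ln L/\sqrt{\ln K})$.

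The two longitudinal integrals now separate:

$$
\int(-\chi')\,p\,G(x)G(-x)\,dx=1+O(1/K),
$$

$$
\int\chi(x)\chi(-x)\,G(x)G(-x)\,dx=2\ln L+O(\ln K). \tag{24}
$$

Both outer electrons are in the transverse ground state. On the remaining variables $P_1$ therefore acts as $\frac12(1+\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2)$. By the Wigner–Eckart theorem and Eq. (14), the matrix of $n\boldsymbol\sigma_1$ between the vectors $a_L$ is $(b_L/s)\mathbf S_l$. The same holds on the right. Since $2\mathbf S_l\cdot\mathbf S_r=S(S+1)-2s(s+1)$, Eq. (23) gives

$$
\left|\frac{\rho_S-\rho_0}{e^{-2F}\ln L}-S(S+1)\Big(\frac{b_L}s\Big)^2\right|\le\frac C{\sqrt{\ln K}}+\frac{C_K}{\ln L}. \tag{25}
$$

The true energies do not depend on $K$. Combine Eqs. (22) and (25), let $L\to\infty$, and then let $K\to\infty$. This proves Eq. (18). ∎

The logarithm in Eq. (24) is the imaginary time $\int dx/p$ needed to cross the barrier. The coefficient is a square because the two dots have the same tail.

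## V. Results for QDMs containing 2, 4, and 8 electrons

### A. Two and four electrons

For $n=1$, assumptions (A) and (B) hold for every $\lambda>0$, with $\mu=1$, $s=\frac12$, and $b=\pi^{-1/2}$. The singlet–triplet splitting is

$$
J\sim\frac8\pi L^2e^{-2L^2}\ln L . \tag{26}
$$

The Heitler–London matrix elements of Ref. [1] give $(4/\sqrt\pi)Le^{-2L^2}$. This is too small by the diverging factor $(2/\sqrt\pi)L\ln L$.

For $n=2$ the single-dot ground state is a nondegenerate singlet [12]. To verify (A) we use the pair decomposition of Hall and Post [13]:

$$
H_k=H_{\rm cm}+\frac2k\sum_{i<j}\Big[\tfrac14(\mathbf p_i-\mathbf p_j)^2+\tfrac14r_{ij}^2+\frac{k\lambda}{2r_{ij}}\Big].
$$

The function $g(\lambda)=E_2(\lambda)-1$ is strictly increasing and at least 1. The decomposition gives $E_k\ge1+(k-1)g(k\lambda/2)$, and hence $E_1+E_3>2E_2$ and $E_4>2E_2$. The 4-electron QDM is therefore a singlet at large distance for every $\lambda>0$, which confirms the SDFT result.

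### B. Eight electrons

Let $(0,\lambda_*)$ be the largest interval on which two conditions hold. The ground level of $H_4$ is a single triplet, and that of $H_3$ is the fourfold level with spin $\frac12$ and angular momentum $\pm1$.

**Theorem 2.** There is a $\lambda_0>0$ such that the 8-electron QDM has the following properties.

(i) For $0<\lambda\le\lambda_0$, no ground state has $S\ge2$, at any distance $d\ge0$.

(ii) For each such $\lambda$ and all sufficiently large $d$, the ground state is a nondegenerate singlet. It is followed by a triplet and a quintet, and $(\mathcal E_2-\mathcal E_0)/(\mathcal E_1-\mathcal E_0)\to3$.

(iii) Apart from a discrete subset of $(0,\lambda_*)$, conclusion (ii) holds for every $\lambda$ in this interval that satisfies (A).

*Proof of (ii).* Put $u=\lambda\sqrt{\pi/2}$. In the angular momentum basis, the direct Coulomb integrals for $ss$, $sp$, and $pp$ are $u$, $3u/4$, and $11u/16$. The exchange integrals for $sp$ and $p_+p_-$ are $u/4$ and $3u/16$. Up to $O(\lambda^2)$,

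$$
E_2=2+u,\quad E_3=4+\tfrac94u,\quad E_4=6+4u,\quad E_5=8+\tfrac{53}8u,\quad E_6=10+\tfrac{39}4u .
$$

The value $E_4$ belongs to the triplet. The singlets lie $3u/16$ and $3u/8$ higher, so (B) holds with $s=1$. To first order,

$$
E_3+E_5-2E_4=\tfrac78u,\qquad E_2+E_6-2E_4=\tfrac{11}4u .
$$

The other two differences in (A) equal 2 and 4 at $\lambda=0$. Thus (A) holds for small $\lambda$.

Now restrict each group to spin 1. In this sector the lowest multiplet of $H_4$ has gap 1 at $\lambda=0$. The ground level of $H_3$ also has gap 1 and stays degenerate by symmetry. The weights commute with the spin operators, and (A) entered only through Lemma 1(b). Consequently Lemmas 2–4 and Eqs. (21) and (25) hold with constants uniform in small $\lambda\ge0$.

The uniqueness argument following Eq. (16) then shows that $b_L(\lambda)\to b(0)$ as $L\to\infty$ and $\lambda\to0$ jointly. At $\lambda=0$ we have $\mu=2$ and $m(x)=\pi^{-1/2}(2x^2+1)e^{-x^2}$, so $b(0)=2/\sqrt\pi$. Hence $b\ne0$ for small $\lambda$, and Theorem 1 applies.

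*Proof of (i).* Every multiplet with $S\ge2$ has a member with $S_z=2$. In that sector, two separate noninteracting dots have a unique ground state of energy 12, and their next level is 13. By the localization in Lemma 1, the second eigenvalue of $H$ in this sector is at least $13-C/L$ for all $\lambda\ge0$.

Step 2 therefore applies in this sector, uniformly for small $\lambda$. The lowest energy there is at least $\rho_2-C_Ke^{-2F}$. Fix $K$ large. By Eq. (25), this energy exceeds $\rho_0$ for all $L\ge L_1$, with $L_1$ independent of small $\lambda$. Since $\rho_0$ is an upper bound on the ground-state energy, (i) follows for $L\ge L_1$.

For $L\le L_1$, let $\epsilon_1\le\epsilon_2\le\dots$ be the one-electron orbital energies. At $\lambda=0$ the lowest energies with $S_z=2$ and $S_z=0$ differ by $\epsilon_5+\epsilon_6-\epsilon_3-\epsilon_4$. This vanishes only if $\epsilon_3=\dots=\epsilon_6$.

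The one-electron problem separates, and the levels of the $x$ motion are simple. Four degenerate orbitals would thus have four different transverse quantum numbers, one of them at least 3. Lowering that number produces three strictly lower orbitals, which is impossible below $\epsilon_3$.

The difference is therefore positive, and by continuity it is bounded away from zero on $[0,L_1]$. The repulsion cannot lower the $S_z=2$ energy, and by Eq. (4) it raises the $S_z=0$ energy by at most a constant times $\lambda$. Decreasing $\lambda_0$ completes the proof.

*Proof of (iii).* On $(0,\lambda_*)$ the core has spin $\frac12$. In the state with $S_z=1$ the outer electron must then have spin up, so $b=4\|a\|^2$. We show that the components of $a$ are analytic in $\lambda$.

By analytic perturbation theory [12], the state $\psi$, the energy $\varepsilon$, and an orthonormal basis $e$ of the single-dot space $\operatorname{Ran}Q$ can be chosen analytic. Let $\lambda$ be complex and close to some $\lambda_1\in(0,\lambda_*)$. Apply the real part of Agmon's identity to $\psi(\lambda)$. As weight take $f_0$, truncated at large distance, with $\varepsilon$ replaced by $\varepsilon(\lambda_1)+\frac1{10}$.

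The effective potential exceeds $\frac1{20}$ outside a fixed home region, and $\operatorname{Re}\lambda>0$. We can therefore remove the truncation. For $U=e^{f_0}\psi$ with the true exponent $\varepsilon(\lambda)$, the functions $U$, $\partial_1U$, and $|w_1|^{1/2}U$ are then uniformly bounded in $L^2(\xi>\zeta)$ after multiplication by $\xi^{-1/5}$.

Equation (15), applied to the single dot with $v=\langle e(\bar\lambda),U\rangle$, gives $\|\xi^{4/5}I'\|\le C$. Since $\xi^{-4/5}$ is square integrable at infinity, $I(\xi)$ converges uniformly in $\lambda$. Its averages over unit intervals are analytic, so the limit is analytic. For real $\lambda$ the limit equals $\langle e,a\rangle$, by Eq. (16).

Thus $b$ is real analytic on $(0,\lambda_*)$ and nonzero near 0. Its zeros are isolated, and Theorem 1 gives (iii). ∎

The parameters of Ref. [1] correspond to $\lambda\approx2$. There the hypotheses of (iii) rest on published numerical results for single dots. Exact diagonalization gives $\lambda_*\approx4.34$ [14]. At $\lambda=2$ the energies $E_2,\dots,E_6$ are approximately $3.7$, $8.2$, $13.6$, $20.3$, and $28.0$ [14,15]. Together with $E_7,E_8>E_6$, these values satisfy (A). We have not excluded that a particular value of $\lambda$ in this range is one of the isolated zeros of $b$.

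## VI. Conclusions

The exchange coupling of two distant parabolic dots is fixed by the spin, the chemical potential, and the spin-density tail of a single dot. Whenever the tail amplitude is nonzero, the coupling is antiferromagnetic and follows Eq. (1).

This confirms the weak-coupling singlet of the 4-electron QDM and reverses the SDFT prediction for 8 electrons. At large distance, the $S=2$ states are the highest of the nine states formed from the two triplets. For sufficiently weak interaction they are never ground states, at any distance.

Equation (1) is asymptotic, and our estimates give no numerical value for $\lambda_0$ or for the distance at which the law becomes accurate. Quantitative use at device distances would require the correction to $\ln L$.
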